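\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\title{Locally homogeneous structures with cyclic holonomy\\ on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the holomorphic locally homogeneous structures on compact complex manifolds with infinite cyclic fundamental group, for every model and in every dimension. The developing map is a finite covering of the complement of an analytic set, which we describe in terms of Schubert varieties. It follows that a complex manifold homotopy equivalent to $S^1\times S^{2d-1}$, compact and of dimension $d\ge2$, bears such a structure only if it is a Hopf manifold. We also correct the classification of $\OO(n)$-structures on Hopf surfaces.
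\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

\begin{definition}
Let $X=G/H$ be a connected complex homogeneous space. A \emph{holomorphic locally homogeneous structure} with \emph{model} $X$ on a complex manifold $M$ is a maximal atlas of holomorphic charts into $X$, any two of which differ locally by an element of $G$.
\end{definition}

A \emph{Hopf manifold} is a compact complex manifold covered by $\CC^d\setminus0$, $d\ge2$. It is \emph{primary} if its fundamental group is $\ZZ$. McKay and Pokrovskiy \cite[theorem 7.1]{MP} gave a list of the structures on primary Hopf surfaces whose model is the total space of the line bundle $\OO(n)\to\PP^1$. Later work varies the dimension and the model. McKay \cite{McKay} studied parabolic and reductive geometries on Hopf manifolds, and related certain other flat geometries on them to basins of attraction. Madera \cite{Madera} and Boureau \cite{Boureau} constructed structures on Hopf manifolds of every dimension, and Boureau classified those modelled on groups of subresonant polynomials. In all of this work the universal covering space is known in advance.

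We will keep only the fundamental group. The model and the dimension are arbitrary, and $M$ is any compact complex manifold with $\pi_1(M)$ virtually infinite cyclic. In fact, once the model is replaced by its universal covering space, we need this hypothesis only for the holonomy group. The main result, theorem~\ref{thm:main}, says that the developing map, defined on the holonomy covering space, is either a biholomorphism onto $X$ or a finite covering of $B\setminus K$, where $K$ is an attractor of an element of the holonomy group and $B$ is its basin. It also determines the models and attractors that occur. Up to a principal bundle of compact tori, in the second case $X$ is a bundle of affine spaces over a flag variety, and $K$ is a union of Schubert varieties in a section of that bundle.

There are two consequences for Hopf manifolds. They are the only compact complex manifolds of their dimension and homotopy type that bear a holomorphic locally homogeneous structure (theorem~\ref{thm:hopf}); this is a converse to the existence theorems above. And specializing the model to $\OO(n)$ gives the classification sought in \cite{MP}, now in all dimensions and with no assumption that $M$ is a Hopf manifold (theorem~\ref{thm:On}). On primary Hopf surfaces we find the radial structures and the eigenstructures of \cite{MP}, and nothing else: the hyperresonant examples listed there are branched (remark~\ref{rem:branched}).

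When $X$ is a flag variety, our domains are of a familiar kind. Bia{\l}ynicki-Birula and Sommese \cite{BBS} classified the invariant open sets with compact quotient for an action of $\CC^\times$. Kapovich, Leeb and Porti \cite{KLP} built cocompact domains from ideals in the Bruhat order, and Stecker \cite{Stecker} proved a converse for Borel Anosov groups. The complement of two lines in $\PP^3$ appears in Kato \cite{Kato}. Our task is to show that an abstract manifold comes from such a domain, although the developing map is not assumed to be injective, or even a covering of its image. The corresponding statement for real structures is false, already for real projective tori with cyclic holonomy \cite{ST}.

\subsection{Organization of this paper}

Section~\ref{sec:shifts} collects elementary facts about proper cocompact actions of $\ZZ$, and section~\ref{sec:structures} applies them to developing maps. In section~\ref{sec:model} we bring an algebraic group into an arbitrary model, and show that only the hyperbolic part of the holonomy matters. Section~\ref{sec:examples} describes the examples. Section~\ref{sec:classification} proves that there are no others. There we order the sheets of the developing map by height, extend the heights to a compactification of the model, and control ramification along rational curves. Section~\ref{sec:hopf} returns to Hopf manifolds. We use \cite{Borel} for standard facts on algebraic groups.

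\section{Definition and survey of shifts and attractors}\label{sec:shifts}

\subsection{Shifts}

\begin{definition}
A homeomorphism $\gamma$ of a manifold $N$ is a \emph{shift} if the action of $\ZZ$ that it generates is proper and cocompact. A \emph{height} for $\gamma$ is a continuous function $h\colon N\to\RR$ with $h\circ\gamma=h+1$.
\end{definition}

Heights exist: take a compactly supported $\chi$ with $\sum_k\chi\circ\gamma^{-k}=1$, and let $h=\sum_k k\,\chi\circ\gamma^{-k}$. Every height is proper, and any two differ by a bounded function.

If a homeomorphism $\sigma$ commutes with $\gamma$, then $h\circ\sigma-h$ descends to the compact manifold $N/\gamma$, so it is bounded. Call $\sigma$ \emph{positive} (relative to $\gamma$) if $h\circ\sigma^k>h$ everywhere for some $k\ge1$; equivalently, $h\circ\sigma^k-h\to+\infty$ uniformly. This condition does not depend on $h$, and is unchanged if $\sigma$ or $\gamma$ is replaced by a positive power. It is an open condition in any Lie group acting on $N$ and commuting with $\gamma$. A positive $\sigma$ is a shift, whose heights tend to $+\infty$ along the same sequences as $h$, so $\gamma$ is in turn positive relative to $\sigma$.

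\begin{lemma}\label{lem:proper}
Suppose that $N$ is connected, and that $\sigma$ commutes with a shift $\gamma$ and generates a proper action of $\ZZ$. Then $\sigma$ or $\sigma^{-1}$ is positive. In particular $\sigma$ is a shift.
\end{lemma}
\begin{proof}
Take a compact set $V$ meeting every $\gamma$-orbit. For large $k$ we have $|h\circ\sigma^k|>\max_V|h|$ on $V$. So the $\gamma$-invariant function $h\circ\sigma^k-h$ vanishes nowhere, and has constant sign.
\end{proof}

Let an abelian Lie group $A$ act on $N$, commuting with $\gamma$. Each $A$-invariant probability measure $\mu$ on $N/\gamma$ gives a continuous homomorphism
\[
\rho_\mu\colon A\to\RR,\qquad \rho_\mu(a)=\int(h\circ a-h)\,d\mu.
\]
The next lemma is a form of Schwartzman's criterion \cite{Schwartzman}.

\begin{lemma}\label{lem:measure}
An element $a\in A$ is positive just when $\rho_\mu(a)>0$ for every ergodic $A$-invariant probability measure $\mu$.
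\end{lemma}
\begin{proof}
Necessity is clear. If $a$ is not positive, pick points $x_k$ with $h(a^kx_k)\le h(x_k)$. A weak limit $\mu$ of the uniform measures on the images of $x_k,\dots,a^{k-1}x_k$ in $N/\gamma$ is $a$-invariant, and $\int(h\circ a-h)\,d\mu\le0$. The measures with these two properties form a compact convex set. It is $A$-invariant, since for $b\in A$
\[
(h\circ a-h)\circ b-(h\circ a-h)=(h\circ b-h)\circ a-(h\circ b-h).
\]
By the Markov--Kakutani theorem it contains an $A$-invariant measure. Finally, the minimum of $\rho_\mu(a)$ over the $A$-invariant measures is attained at an extreme point, which is ergodic.
\end{proof}

\begin{lemma}\label{lem:ergodic}
If a connected abelian Lie group $A$ acts on a manifold with locally closed orbits, then every ergodic invariant probability measure is carried by an orbit $A/A_x$ which is a compact group.
\end{lemma}
\begin{proof}
If $V_1,V_2,\dots$ is a basis of open sets, the sets $AV_i$ separate the orbits. Each has measure $0$ or $1$, so one orbit has full measure. The group $A/A_x$ then has finite Haar measure, and so is compact.
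\end{proof}

\subsection{Attractors}

We use attractors in the sense of Conley \cite{Conley}.

\begin{definition}
Let $g$ be a biholomorphism of a connected complex manifold $X$. An \emph{attractor} of $g$ is a nonempty compact set $K=gK\ne X$ having a compact neighborhood $V$ with $\bigcap_{k\ge0}g^kV=K$. Its \emph{basin} $B$ is the set of points whose forward orbits tend to $K$.
\end{definition}

For large $n$, the neighborhood $W=\bigcap_{k=0}^ng^kV$ lies in $g^{-1}V$, so $gW\subset W$. The sets $g^kW$ decrease to $K$, and $B=\bigcup_k g^{-k}W$ is open. Every compact subset of $B\setminus K$ lies in some $g^{-k}W\setminus g^kW$, and every orbit in $B\setminus K$ meets the compact set $W\setminus\operatorname{int}gW$. Therefore \emph{$g$ is a shift of $B\setminus K$}. If we extend a height by $h=+\infty$ on $K$, then the sets $\{h\ge c\}$ are compact neighborhoods of $K$ which shrink to $K$.

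\begin{lemma}\label{lem:transfer}
Let $K$ be a nowhere dense attractor of $g$, with basin $B$.
\begin{enumerate}
\item A biholomorphism $s$ of $X$ which commutes with $g$ and preserves $B\setminus K$ also preserves $K$. If $s$ is positive on $B\setminus K$, then $K$ is an attractor of $s$ with basin $B$.
\item A connected Lie group acting on $X$ by biholomorphisms that commute with $g$ preserves $K$ and $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $K$ consists of the limits of the sequences in $B\setminus K$ whose heights tend to $+\infty$, and $s$ changes heights by a bounded amount. If $s$ is positive, then the sets $s^k\{h\ge c\}$ shrink to $K$. So $K$ is an attractor of $s$ whose basin contains $B$, and equals $B$ because $B$ is an $s$-invariant neighborhood of $K$.

(2) The vector fields of the action descend to the compact manifold $(B\setminus K)/g$, so they are complete on $B\setminus K$. Apply (1).
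\end{proof}

\section{Geometric structures with cyclic holonomy}\label{sec:structures}

\subsection{Developing maps and holonomy}

A structure with model $X$ on a connected manifold $M$ has a \emph{developing map} $\tilde M\to X$, a local biholomorphism equivariant for the \emph{holonomy} morphism $\pi_1(M)\to G$. We regard the holonomy group as a group of biholomorphisms of $X$. The developing map descends to a map $\delta\colon N\to X$ on the \emph{holonomy covering space} $N$, the quotient of $\tilde M$ by the kernel of the holonomy.

The lifts of the elements of $G$ to the universal covering space $\tilde X$ form a complex Lie group, and developing maps lift to $\tilde X$. So every structure is induced by one with simply connected model. \emph{From now on, models are simply connected}; the group $G$ need not be connected. If $M$ is compact and the holonomy group is finite, then $\delta$ is a covering map, so $N=X$ and $\pi_1(M)$ is finite. Hence if $M$ is compact and $\pi_1(M)$ is virtually infinite cyclic, so is the holonomy group.

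\begin{definition}
A \emph{cyclic development} $(N,\gamma,\delta)$ over $X$, with \emph{holonomy generator} $g\in G$, consists of a connected complex manifold $N$, a biholomorphic shift $\gamma$ of $N$, and a local biholomorphism $\delta\colon N\to X$ with $\delta\circ\gamma=g\circ\delta$.
\end{definition}

If $M$ is compact and $g$ generates an infinite subgroup of finite index in the holonomy group, then the holonomy covering space is a cyclic development with generator $g$.

\subsection{Lifting symmetries}

\begin{lemma}\label{lem:complete}
Let $(N,\gamma,\delta)$ be a cyclic development and $\sigma$ a biholomorphism of $N$ commuting with $\gamma$.
\begin{enumerate}
\item If $\delta\circ\sigma=\delta$, then $\sigma$ has finite order.
\item If $\delta\circ\sigma=s\circ\delta$, where $s$ generates a proper holomorphic action of $\ZZ$ on $X$, then $\delta$ is a biholomorphism and $X/s$ is compact.
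\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two sections of $\delta$ over a ball which agree at a point are equal. Therefore the group of biholomorphisms preserving $\delta$ acts freely and properly discontinuously. If $\sigma$ has infinite order, then $N/\sigma$ is compact by lemma~\ref{lem:proper}. So $N/\sigma\to X$ is a covering map, hence a biholomorphism, and $N$ is a connected infinite covering space of $X$. This is impossible.

(2) Here too $\sigma$ generates a proper action, so $N/\sigma$ is compact and $N/\sigma\to X/s$ is a covering map. Hence $\delta$ is a covering map.
\end{proof}

Vector fields invariant under the holonomy descend to the compact quotient. This standard device (see for example Benoist \cite{Benoist}) gives the following.

\begin{lemma}\label{lem:lift}
Let $(N,\gamma,\delta)$ be a cyclic development. Let a connected abelian complex Lie group $A$ act holomorphically on $X$, commuting with $g$. Then the action lifts to an action of a finite covering group of $A$ on $N$, commuting with $\gamma$. After dividing $N$ by a finite group, which acts freely, preserves $\delta$ and commutes with $\gamma$, we obtain a cyclic development on which $A$ itself acts.
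\end{lemma}
\begin{proof}
The vector fields of $A$ pull back to $\gamma$-invariant, hence complete, vector fields on $N$. So the universal covering group of $A$ acts on $N$. Its subgroup $\pi_1(A)$ is finitely generated and abelian, and preserves $\delta$. By lemma~\ref{lem:complete} it acts through a finite group.
\end{proof}

\section{The model}\label{sec:model}

\subsection{Reduction to algebraic groups}

\begin{proposition}\label{prop:algebraic}
Suppose that there is a cyclic development over $X$ with holonomy generator $g$. Then some connected linear algebraic group $G_1$ acts holomorphically and transitively on $X$, and some element of $G_1$ acts as a positive power of $g$.
\end{proposition}
\begin{proof}
Let $\fg$ be the Lie algebra of vector fields of $G$ on $X$, and $\fh$ the subalgebra vanishing at a point $x$. Replace $g$ by a power, so that the Zariski closure of the group generated by $g_*\in\Aut\fg$ is connected. This closure is abelian, so $g_*=\exp\partial$ for a derivation $\partial$. Let
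\[
\fg_0=[\fg,\fg]+\partial\fg.
\]

We claim that $\fg_0+\fh=\fg$. If not, take a nonzero linear form $\theta$ on $\fg$ vanishing on $\fg_0+\fh$. It is invariant under $g_*$ and under the identity component of $G$, so it vanishes on the isotropy subalgebra of every point. It therefore defines a nowhere zero $g$-invariant holomorphic $1$-form on $X$, whose value on each $v\in\fg$ is the constant $\theta(v)$. This form is closed, as $\theta$ kills brackets, so it equals $df$ with $f\circ g=f+c$. Pick a nonzero real linear map $r\colon\CC\to\RR$ with $r(c)=0$. Then $r\circ f\circ\delta$ descends to an open map from the compact manifold $N/\gamma$ to $\RR$, which is absurd.

So the simply connected group $G_0$ with Lie algebra $\fg_0$ acts transitively: $X=G_0/H_0$, with $H_0$ connected. As $\fg_0$ is the derived algebra of $\fg\rtimes\CC\partial$, its radical is nilpotent. Hence $G_0=S\ltimes R$, with $S$ semisimple and $R$ unipotent, is a linear algebraic group. The action of $\Aut\fg_0$ on $G_0$ is algebraic. Indeed the subgroup preserving $S$ acts algebraically on $S$ and linearly in exponential coordinates on $R$, and by conjugacy of Levi subgroups, $\Aut\fg_0$ is the product of this subgroup with $\Ad R$.

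Let $E\subset\Aut\fg_0$ be the algebraic subgroup preserving the Lie algebra of $H_0$. The linear algebraic group $G_0\rtimes E$ acts holomorphically on $X$ by
\[
(a,\beta)\,bH_0=a\beta(b)H_0.
\]
Choose $a\in G_0$ so that $a^{-1}g$ fixes $x$. As $a^{-1}g$ normalizes $\fg_0$, it induces an element $\beta\in E$, and $g$ acts as $(a,\beta)$. Take $G_1$ to be the identity component of $G_0\rtimes E$.
\end{proof}

The stabilizer $H_1\subset G_1$ is connected, but need not be algebraic. Its Zariski closure $\bar H_1$ has the same commutator subgroup as $H_1$ \cite[7.9]{Borel}. So $C=\bar H_1/H_1$ is a connected abelian complex Lie group, and
\begin{equation}\label{eq:bundle}
X=G_1/H_1\longrightarrow G_1/\bar H_1
\end{equation}
is a principal $C$-bundle with simply connected base. The actions of $C$ and $G_1$ commute.

\begin{definition}
A model $X=G/H$ is \emph{algebraic} if $G$ is a connected linear algebraic group and $H$ is an algebraic subgroup. We then fix a smooth projective $G$-equivariant compactification $\bar X$, and write $\partial X=\bar X\setminus X$.
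\end{definition}

\subsection{The hyperbolic part of the holonomy}

Every element of a linear algebraic group is uniquely a product $g=g_eg_hg_u$ of commuting elements, where $g_u$ is unipotent, $g_e$ is semisimple with eigenvalues of modulus $1$, and $g_h$ is semisimple with positive eigenvalues. The \emph{hyperbolic part} $g_h$ lies in the identity component of the Zariski closure of $\langle g\rangle$. It generates a Zariski dense subgroup of a torus, so its centralizer in a connected group containing it is connected.

\begin{lemma}\label{lem:jordan}
Let $X=G/H$ be algebraic and $A\subset G$ a connected abelian algebraic subgroup. Suppose that $A$ acts on $N$, that $\delta\colon N\to X$ is an equivariant local biholomorphism, and that some $\gamma\in A$ acts as a shift. Then $a\in A$ is positive just when $a_h$ is.
\end{lemma}
\begin{proof}
The $A$-orbits in $X$ are locally closed, hence so are those in $N$ and in $N/\gamma$. By lemma~\ref{lem:ergodic}, an ergodic measure $\mu$ is carried by the image of an orbit $Am\subset N$ for which $A/A_m\langle\gamma\rangle$ is compact. The stabilizer $A_m$ is an open subgroup of $A_{\delta(m)}$, so it is algebraic, and $A/A_m\cong(\CC^\times)^p\times\CC^q$. This group has a cocompact cyclic subgroup, so $q=0$. Thus $a_u$ acts trivially on $Am$, and $\rho_\mu(a_u)=0$. Also $\rho_\mu(a_e)=0$, because $a_e$ lies in a compact subgroup. Apply lemma~\ref{lem:measure}.
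\end{proof}

Suppose that a maximal torus $T\subset G$ containing $g_h$ acts on a manifold, with $g_h$ a shift. Approximate $\log g_h$ by a general rational vector and clear denominators. Since positivity is open, we obtain a cocharacter $\lambda\colon\CC^\times\to T$ such that, writing $\phi_t=\lambda(e^t)$ for $t\in\RR$,
\begin{enumerate}
\item $\phi_1$ is positive relative to $g_h$,
\item each weight of $T$ on $\fg$ which is nonzero on $\log g_h$ has the same sign on $\lambda$ as on $\log g_h$, and
\item $\lambda$ has the same fixed points as $T$, in $\fg$ and in $\bar X$.
\end{enumerate}
Call $\phi_t$ an \emph{adapted flow}.

\subsection{Lines in flag varieties}

Let $Y=S/P$ be a flag variety of a connected reductive group $S$, and let $S_+,S_-$ be opposite Borel subgroups containing a maximal torus $T$. We recall some standard facts; see \cite{Brion}. Each orbit of $S_+$ or $S_-$ is an affine space containing just one $T$-fixed point. The closures of the $S_+$-orbits are the \emph{Schubert varieties}, and they all contain the point $o$ fixed by $S_+$. The complement of the open $S_+$-orbit is the union of the Schubert divisors $D_i^+$. The complement of the open $S_-$-orbit is the union of their translates $D_i^-$ by the longest element of the Weyl group. Both $D_i^+$ and $D_i^-$ are pulled back from ample divisors on $S/P_i$, for a maximal parabolic subgroup $P_i\supset P$. The Schubert curves $\ell_i\cong\PP^1$ satisfy $\ell_i\cdot D_j^\pm=\delta_{ij}$.

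By Kleiman's transversality theorem \cite{Kleiman}, a general translate of $\ell_i$ meets the divisor $\bigcup_j(D_j^+\cup D_j^-)$ transversally, in just two points $a^+$ and $a^-$, with $a^\pm$ in the open $S_\pm$-orbit $O^\pm\subset D_i^\pm$. Call such a translate a \emph{general $i$-line}.

\begin{lemma}\label{lem:lines}
If $D_i^+\cap D_i^-$ is empty, then $Y=\PP^1\times Y'$ equivariantly, and $D_i^\pm$ are the fibers over the two $T$-fixed points of $\PP^1$. Otherwise there is a sequence of general $i$-lines, and in each an arc from $a^-$ to $a^+$, so that the arcs shrink to a point of $Y$.
\end{lemma}
\begin{proof}
If the two divisors are disjoint, then $S/P_i$ is a curve. So it is the flag variety of a simple factor of $S$ of rank one, and splits off from $Y$.

Suppose that they meet. Orbits of $S_+$ and $S_-$ are transverse, and $D_i^+\cap D_i^-$ has codimension $2$, so there is a point $x_0\in O^+\cap O^-$. Moving a general $i$-line by $S_+$, we find a translate of $\ell_i$ through $x_0$ not contained in $D_i^+$. Similarly we find one not contained in $D_i^-$. The variety $\{s\in S\mid s^{-1}x_0\in\ell_i\}$ is irreducible, being a bundle over $\ell_i$ with fiber $P$. So some translate $s_0\ell_i$ through $x_0$ lies in neither divisor. It meets each of them only at $x_0$, since the intersection numbers are $1$. As a general $s$ tends to $s_0$, both points $a^\pm\in s\ell_i$ tend to $x_0$, and we join them by short arcs.
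\end{proof}

\subsection{Affine bundles}\label{subsec:affine}

\begin{definition}
Let $X=G/H$ be algebraic and let $R$ be the unipotent radical of $G$. Call $X$ an \emph{affine bundle} if some Levi subgroup $S\subset G$ has a compact orbit $Y\subset X$ which meets every $R$-orbit exactly once.
\end{definition}

Then $Y$ is a flag variety, and $X$ is a bundle $p\colon X\to Y$ whose fibers, the $R$-orbits, are affine spaces of some dimension $r$. If $r=0$ then $X=Y$. If $r=1$ then $X$ is a line bundle with zero section $Y$.

Let $T\subset S$ be a maximal torus and $w\in Y^T$ a fixed point. Write $V_w$ for the tangent space at $w$ to the fiber $Rw$. Exponential coordinates of the second kind, along weight vectors, identify $Rw$ with $V_w$, equivariantly under $T$. Move this fiber by the unipotent radical of the parabolic subgroup opposite to $S_w$. We obtain a $T$-equivariant \emph{linear chart}
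\[
X_w\cong T_wY\oplus V_w
\]
on a Zariski open set $X_w\subset X$. In this chart $Y$ is the first summand and $p$ is the projection onto it.

\section{Examples}\label{sec:examples}

\subsection{Cylinders}

\begin{definition}
Let $G$ be a connected linear algebraic group, $P$ a parabolic subgroup, and $H$ a closed complex Lie subgroup with $[P,P]\subset H\subset P$. Call $X=G/H$ a \emph{cylinder} if $C=P/H$ is, as a real Lie group, the product of a compact torus and $\RR$. Write $\tau\colon C\to\RR$ for the projection.
\end{definition}

A cylinder is a principal $C$-bundle over the flag variety $G/P$. It is algebraic when $C$ is the algebraic quotient $\CC^\times$ of $P$; an example is $\CC^d\setminus0\to\PP^{d-1}$. If $g\in G$ fixes $y\in G/P$, then $g$ acts on the fiber over $y$ as an element $c(y)\in C$. To decide whether $g$ is a shift we can pass to a power, and so assume that the Zariski closure $A$ of $\langle g\rangle$ is connected.

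\begin{proposition}\label{prop:cylinder}
Such an element $g$ is a shift of the cylinder $X$ just when the numbers $\tau(c(y))$, for the fixed points $y\in G/P$ of $g$, are all positive or all negative.
\end{proposition}
\begin{proof}
An element $s\in C$ with $\tau(s)=1$ is a shift commuting with $A$. By lemma~\ref{lem:proper}, $g$ is a shift just when $g$ or $g^{-1}$ is positive relative to $s$. On the fiber over a fixed point $y$,
\[
h\circ g^k-h=k\,\tau(c(y))+O(1),
\]
so the condition is necessary. An ergodic $A$-invariant measure $\mu$ on $X/s$ projects to an ergodic measure on $G/P$. By lemma~\ref{lem:ergodic} the latter is carried by a fixed point $y$, since $A$ has no nontrivial compact algebraic quotient. So $\rho_\mu(g)=\tau(c(y))$, and lemma~\ref{lem:measure} gives sufficiency.
\end{proof}

\subsection{Schubert attractors}

\begin{definition}\label{def:schubert}
Let $X$ be an affine bundle and $g\in G$. Choose $S$, $Y$ and $T$ as in section~\ref{subsec:affine}, with $g_h\in T$. Let $Q\subset S$ be the parabolic subgroup whose Lie algebra is the sum of the eigenspaces of $\Ad g_h$ with eigenvalue at least $1$. A \emph{Schubert attractor} of $g$ is a nonempty closed set $K\subset Y$, $K\ne X$, such that
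\begin{enumerate}
\item $K$ is $Q$-invariant, and
\item for each $T$-fixed point $w\in K$, all eigenvalues of $g_h$ on $V_w$ are less than $1$.
\end{enumerate}
\end{definition}

So $K$ is a union of Schubert varieties. It is specified by an ideal in the Bruhat order on the finite set $Y^T$, invariant under the Weyl group of the centralizer $Z_S(g_h)$ and subject to finitely many inequalities on $g_h$. Table~\ref{table:examples} gives some instances. Call $K$ \emph{radial} if either $r=1$ and $K=Y$, or else $X=\PP^1\times Y'$ is a flag variety and $K$ is a fiber of $X\to\PP^1$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
model & attractor $K$ & $B\setminus K$ \\ \midrule
$\CC^d$ & a point & $\CC^d\setminus0$ \\
$\PP^d$ & $\PP^k$ & $\PP^d\setminus(\PP^k\sqcup\PP^{d-k-1})$ \\
$\OO(n)\to\PP^{d-1}$ & a section & $(\CC^d\setminus0)/\mu_n$ \\
$\OO(n)\to\PP^{d-1}$ & $\PP^k$ inside a section & see theorem~\ref{thm:On}
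\end{tabular}
\end{center}
\caption{Some Schubert attractors; $\mu_n$ is the group of $n$-th roots of $1$.}\label{table:examples}
\end{table}

\begin{proposition}\label{prop:schubert}
A Schubert attractor $K$ of $g$ is an attractor of $g$, with Zariski open basin $B$. If $K$ is radial, then $B\setminus K$ is a principal $\CC^\times$-bundle over the flag variety $K$. Otherwise $B\setminus K$ is simply connected, so that $(B\setminus K)/g$ is a compact manifold with fundamental group $\ZZ$.
\end{proposition}
\begin{proof}
Let $y\in K$ be fixed by $g_h$. We claim that $K$ contains all fixed points of $g_h$ near $y$, and all points whose backward $g_h$-orbits tend to $y$. The orbit of $y$ under $Z_S(g_h)\subset Q$ is a component of $Y^{g_h}$, so it is compact and contains a $T$-fixed point. We can therefore assume that $y=w$ is $T$-fixed. The points in question then lie in the linear chart $X_w$, in the sum of the eigenspaces of $g_h$ with eigenvalue at least $1$. By condition (2) this sum lies in $T_wY$, and so it lies in $Qw\subset K$.

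Hence $K$ has a compact neighborhood $V$ in which all fixed points of $g_h$ belong to $K$. Every backward orbit of $g_h$ converges in $\bar X$, since $g_h$ is diagonalizable with positive eigenvalues. If the orbit stays in $V$, its limit lies in $K$, so the orbit does too. Thus $K$ is an attractor of $g_h$; call its basin $B$. By lemma~\ref{lem:transfer}, the connected group $Z_G(g_h)$, which contains $g$ and $T$, preserves $B\setminus K$. By lemma~\ref{lem:jordan}, applied to a power of $g$, the element $g$ is positive there. So $K$ is an attractor of $g$ with basin $B$.

In the same way, $K$ is an attractor of an adapted flow, with basin $B$. Let $S_+\subset Q$ be the Borel subgroup whose roots are positive on $\lambda$. Then $B$ is the set of points flowing to some $w\in K^T$, and the linear charts show that
\begin{equation}\label{eq:cells}
K=\bigcup_{w\in K^T}S_+w,\qquad B=\bigcup_{w\in K^T}p^{-1}(S_-w).
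\end{equation}
So $B$ is constructible and open, hence Zariski open. It contains the affine space $X_o$, so it is simply connected. Therefore $\pi_1(B\setminus K)$ is normally generated by small loops around the hypersurfaces contained in $K$.

If $r\ge1$ and $K$ contains a hypersurface, then $r=1$, $K=Y$ and $B=X$. Suppose that $r=0$ and $D_i^+\subset K$. The set $L=Y\setminus B$ is closed and $S_-$-invariant. If $D_i^-\not\subset L$, then a general $i$-line meets $K\cup L$ only at $a^+$, so the loop around $D_i^+$ contracts inside that line. If $D_i^-\subset L$, then $D_i^+$ and $D_i^-$ are disjoint. By lemma~\ref{lem:lines} they are fibers of $Y\to\PP^1$ and contain all of $Y^T$. So $K=D_i^+$ is radial and $B\setminus K=\CC^\times\times Y'$.
\end{proof}

Both kinds of example can be pulled back along an equivariant principal bundle of compact complex tori. The preimage of an attractor is an attractor, and a lift of a shift is a shift.

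\section{Classification}\label{sec:classification}

\begin{theorem}\label{thm:main}
Let $X=G/H$ be any simply connected complex homogeneous space. Let $M$ be a compact connected complex manifold with a holomorphic structure modelled on $X$, whose holonomy group has an infinite cyclic subgroup $\langle g\rangle$ of finite index. (This holds whenever $\pi_1(M)$ is virtually infinite cyclic.) Let $\delta\colon N\to X$ be the developing map on the holonomy covering space. After perhaps replacing $g$ by $g^{-1}$, exactly one of the following holds:
\begin{enumerate}
\item $\delta$ is a biholomorphism;
\item $g$ has an attractor $K$ with basin $B$, the sets $K$ and $X\setminus B$ are analytic, and $\delta$ is a finite covering map onto $B\setminus K$.
\end{enumerate}

If the model is algebraic, then in case (1) $X$ is a cylinder. In case (2) $X$ is an affine bundle, $K$ is a Schubert attractor of $g$, and $\delta$ is injective unless $K$ is radial.

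In general, a positive power of $g$ acts as an element $g_1$ of a connected linear algebraic group $G_1$ transitive on $X$, and there is a $G_1$-equivariant principal bundle $X\to X_1$ of compact complex tori, perhaps of dimension zero, with the following property. In case (1) $X_1$ is a cylinder and $g_1$ is a shift of $X_1$. In case (2) $X_1$ is an affine bundle and $K$ is the preimage of a Schubert attractor of $g_1$.
\end{theorem}

In particular, the compact manifolds with infinite cyclic holonomy are precisely the quotients $X/g$ by shifts and the connected finite covering spaces of the quotients $(B\setminus K)/g$. We prove the theorem for any cyclic development $(N,\gamma,\delta)$.

\subsection{Reduction to a flow}

We may divide $N$ by a finite group as in lemma~\ref{lem:lift}. This changes neither the image of $\delta$, nor whether $\delta$ is a finite covering of its image; and a covering of $X$ is a biholomorphism.

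For a general model, apply proposition~\ref{prop:algebraic} and consider the $C$-bundle \eqref{eq:bundle}. Suppose that $C$ is not compact. Then some $s\in C$ generates an infinite discrete subgroup, which acts properly on $X$. By lemma~\ref{lem:lift}, $s$ lifts to $N$. By lemma~\ref{lem:complete}, $\delta$ is a biholomorphism and $X/s$ is compact. So $\bar H_1$ is parabolic and $C/\langle s\rangle$ is compact: $X$ is a cylinder, and we take $X_1=X$.

Suppose that $C$ is compact, and let $X_1=X/C$. We can assume that $C$ acts on $N$, necessarily freely. Then $N/C$, with a power of $\gamma$, is a cyclic development over the algebraic model $X_1$, and $N\to N/C$ is the pullback of $X\to X_1$. So the theorem for $X_1$ implies the theorem for $X$; we pass from $g_1$ back to $g$ by lemma~\ref{lem:transfer}.

\emph{From now on the model is algebraic.} Akhiezer \cite{Akhiezer} proved that if an algebraic homogeneous space $G/H$ has more than one end, then $H$ is the kernel of a nontrivial character of a parabolic subgroup. In that case $X$ is a cylinder with $C=\CC^\times$, and $\delta$ is a biholomorphism by the argument just given. So we can assume that \emph{$\partial X$ is connected or empty}.

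Let $A$ be the identity component of the Zariski closure of $\langle g\rangle$. We can assume that $A$ acts on $N$. If $g^k\in A$, then $g^{-k}\gamma^k$ preserves $\delta$, and so has finite order. After increasing $k$, therefore, $\gamma^k$ is the action of $g^k\in A$. By lemma~\ref{lem:jordan}, $g_h$ is positive relative to $\gamma$. Now apply lemma~\ref{lem:lift} to the cyclic development $(N,g_h,\delta)$ and a maximal torus $T$ containing $g_h$. We can assume that $T$ acts on $N$, and we choose an adapted flow $\phi_t$.

If $h_0$ is a height for $\phi_1$, then $h=\int_0^1h_0\circ\phi_s\,ds$ is a proper function on $N$ with
\[
h\circ\phi_t=h+t.
\]
The flow has no fixed point in $N$, and so has none in $\delta(N)$.

\subsection{The heights of the sheets}

For $x\in\bar X$, let $x_\pm=\lim_{t\to\pm\infty}\phi_tx$. For each component $F$ of $\bar X^T$, the sets $W^\pm(F)=\{x\mid x_\pm\in F\}$ are locally closed subvarieties, and are equivariant bundles of affine spaces over $F$ \cite{BB}. There is a unique component $F_+$, the \emph{sink}, for which $U_+=W^+(F_+)$ is Zariski open. There is a unique component $F_-$, the \emph{source}, for which $U_-=W^-(F_-)$ is Zariski open. On $U_\pm$, the convergence to $F_\pm$ is locally uniform. Let $U=U_+\cap U_-$.

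\begin{lemma}
The map $\delta^{-1}U\to U$ is a connected covering, with a finite number $\nu$ of sheets.
\end{lemma}
\begin{proof}
The set $\delta^{-1}U$ is the complement of a proper analytic subset of $N$, so it is nonempty and connected. It suffices to show that the map is proper. Suppose that $\delta(m_k)\to x\in U$, and let $t_k=h(m_k)$. The points $\phi_{-t_k}m_k$ have height $0$, so we can assume that they converge to a point $m$. If $t_k\to\pm\infty$ along a subsequence, then $\delta(m)=\lim\phi_{-t_k}\delta(m_k)$ lies in $F_\mp$. But $\delta(N)$ contains no fixed point. So the $t_k$ are bounded, and the $m_k$ lie in a compact set.
\end{proof}

Since $U$ is dense, no fiber of $\delta$ has more than $\nu$ points. For $x\in U$, let
\[
h_1(x)\le h_2(x)\le\dots\le h_\nu(x)
\]
be the heights of the points of $\delta^{-1}(x)$. These are continuous functions on $U$.

\begin{lemma}\label{lem:count}
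Each $h_j$ extends to a continuous function $\bar X\to[-\infty,+\infty]$ with $h_j\circ\phi_t=h_j+t$. For every $x\in\bar X$, the number of points in $\delta^{-1}(x)$ is the number of indices $j$ for which $h_j(x)$ is finite.
\end{lemma}
\begin{proof}
Every connected open neighborhood of $x$ meets $U$ in a connected set. So the cluster values of $h_j$ at $x$ form a closed interval of $[-\infty,+\infty]$. As $h$ is proper, each finite cluster value is the height of a point of the finite set $\delta^{-1}(x)$. So the interval is a point, and $h_j$ extends continuously.

As $y\in U$ tends to $x$, exactly one point of $\delta^{-1}(y)$ approaches each point of $\delta^{-1}(x)$. The other points of $\delta^{-1}(y)$ leave every compact set, so their heights become infinite.
\end{proof}

Let $K_j=\{h_j=+\infty\}$ and $L_j=\{h_j=-\infty\}$, so that $K_1\subset\dots\subset K_\nu$. The function $h_j$ is infinite, and therefore constant, on each component of $\bar X^T$ and on $\partial X$. From $h_j\circ\phi_t=h_j+t$ we see that
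\begin{equation}\label{eq:KL}
x\in K_j\iff x_-\in K_j,\qquad x\in L_j\iff x_+\in L_j.
\end{equation}
So $K_j$ is a union of sets $W^-(F)$, and $L_j$ is the union of the sets $W^+(F)$ for the remaining components $F$. Both are closed and constructible, hence subvarieties, and each determines the other. Since $h_j$ is finite on $U$, we have $F_+\subset K_j$ and $F_-\subset L_j$. Therefore
\begin{equation}\label{eq:bounds}
h_j>-\infty\text{ on }U_+,\qquad h_j<+\infty\text{ on }U_-.
\end{equation}

If $h_1=+\infty$ on $\partial X$, then every $h_j=+\infty$ there, and we reverse time, replacing $g$, $\gamma$ and $\lambda$ by their inverses. So we can assume that
\begin{equation}\label{eq:boundary}
\partial X\subset L_1.
\end{equation}
In particular $F_+\subset X$.

\subsection{The shape of the model}

\begin{lemma}\label{lem:shape}
The sink is a point $o$. The model is an affine bundle, for a Levi subgroup $S\supset T$ with $Y=So$. Moreover $X^T=Y^T$ and $U_+=X_o$.
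\end{lemma}
\begin{proof}
The orbits of the centralizer $Z_G(T)$ are open in $X^T$, so this group is transitive on the projective variety $F_+$. It is connected and nilpotent, so by the Borel fixed point theorem $F_+$ is a point $o$. All weights of $\lambda$ on $T_oX$ are negative.

Take $H$ to be the stabilizer of $o$; it is connected and contains $T$. By Mostow \cite{Mostow}, every reductive subgroup of a linear algebraic group lies in a Levi subgroup. So we can choose Levi subgroups $S_H\subset H$ and $S\subset G$ with $T\subset S_H\subset S$. Let $S_+\subset S$ be the Borel subgroup whose roots are positive on $\lambda$. The weights on $T_oX$ show that $S_+\subset H$.

Let $P$ be the image of $H$ in $G/R=S$. It contains $S_+$, so it is parabolic. It is generated by $S_H$ and by the image of the unipotent radical of $H$. That image is a connected normal unipotent subgroup of $P$, so lies in $S_+$. Thus $P\subset H$, and $Y=So$ maps bijectively onto $X/R=S/P$.

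The weights of $T$ on $V_o$ are nonzero, and the Weyl group is transitive on $Y^T$, so $X^T=Y^T$. The linear chart $X_o$ is an invariant neighborhood of $o$ which the flow contracts to $o$, so it equals $U_+$.
\end{proof}

\begin{lemma}\label{lem:compact}
If $K_j\subset X$, then $K_j$ is a union of $S_+$-orbits in $Y$.
\end{lemma}
\begin{proof}
The set $K_j$ is the union of the sets $W^-(w)$ for $w\in K_j\cap Y^T$, and $W^-(w)$ is the sum of the positive weight spaces in the chart $X_w$. As $K_j$ is compact, it contains no line in the fiber $V_w$. So $V_w$ has no positive weight, and $W^-(w)=S_+w$.
\end{proof}

\subsection{Ramification}

\begin{proposition}\label{prop:equal}
$K_1=K_2=\dots=K_\nu$.
\end{proposition}

We can assume that $\nu>1$. We will use the following observation twice.
\begin{quote}
$(*)$\quad Suppose that the covering has abelian monodromy group, and that the small loop around a hypersurface has nontrivial monodromy. Then a general point of the hypersurface is not in $\delta(N)$.
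\end{quote}
Indeed, a local inverse of $\delta$ at such a point would give a sheet fixed by the loop, while a nontrivial element of a transitive abelian permutation group fixes nothing.

\subsubsection{The source meets the boundary}

\begin{proof}[Proof of proposition~\ref{prop:equal} when $F_-$ meets $\partial X$]
Every $h_j$ equals $-\infty$ on $\partial X$, so $K_\nu\subset Y$ by lemma~\ref{lem:compact}. Also $r\ge1$, since $X$ is not compact. By lemma~\ref{lem:count} and \eqref{eq:bounds}, $\delta$ is a connected $\nu$-sheeted covering over $U_+\setminus K_\nu$. As $U_+$ is an affine space and $\nu>1$, the set $K_\nu$ contains a hypersurface. So $r=1$ and $K_\nu=Y$.

Now $\pi_1(U_+\setminus Y)=\ZZ$ is generated by the loop around $Y$. By $(*)$, every $h_j$ is infinite at a general point of $Y$, and by \eqref{eq:bounds} its value there is $+\infty$. So $K_j=Y$ for all $j$.
\end{proof}

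\subsubsection{The source lies in the model}

\begin{proof}[Proof of proposition~\ref{prop:equal} when $F_-\subset X$]
Here $F_-$ is a point of $Y^T$ at which all weights of $\lambda$ are positive, and $U_-$ is its linear chart. So
\[
U_+=X\setminus\bigcup_ip^{-1}D_i^-,\qquad U_-=X\setminus\bigcup_ip^{-1}D_i^+.
\]
The group $\pi_1(U)$ is normally generated by the loops around the hypersurfaces $p^{-1}D_i^+$. Let $J$ be the set of indices $i$ for which this loop has nontrivial monodromy. Since $\nu>1$, the set $J$ is not empty.

Take $i\in J$ and a general $i$-line $\ell\subset Y$. Then $\ell\cap U=\ell\setminus\{a^+,a^-\}\cong\CC^\times$, with $a^+\in U_+$ and $a^-\in U_-$. The covering is nontrivial over $\ell\cap U$, so it has a component $\tilde\ell$ with more than one sheet. This component has no section over a punctured disk around $a^+$ or $a^-$. So it accumulates at no point of $N$ over $a^+$ or $a^-$, since a local inverse of $\delta$ would provide such a section. Hence $|h|\to\infty$ at both ends of $\tilde\ell$. By \eqref{eq:bounds}, $h\to+\infty$ over $a^+$ and $h\to-\infty$ over $a^-$.

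Suppose that $D_i^+$ meets $D_i^-$. Take the lines and arcs of lemma~\ref{lem:lines}, shrinking to a point $x_0$, and lift the interior of each arc to such a component $\tilde\ell$. On each lift $h$ takes every real value. Pick on each a point of height $0$. A subsequence of these points converges to some $m\in N$, with $\delta(m)=x_0$. A relatively compact neighborhood of $m$ maps biholomorphically onto a neighborhood of $x_0$, which eventually contains the arcs. By uniqueness of path lifting, the lifts along the subsequence eventually lie in this neighborhood of $m$. But $h$ is bounded there, a contradiction.

So $D_i^+\cap D_i^-$ is empty for every $i\in J$, and $Y=(\PP^1)^J\times Y'$ by lemma~\ref{lem:lines}. The monodromy factors through the fundamental group of
\[
U_+\setminus\bigcup_{i\in J}p^{-1}D_i^+\cong(\CC^\times)^J\times\CC^{\dim X-|J|},
\]
so it is abelian. Fix $i\in J$. The loop around $p^{-1}D_i^-$ also has nontrivial monodromy, as we see on a general $i$-line. By $(*)$, \eqref{eq:bounds} and continuity, every $h_j$ equals $+\infty$ on the closure of $p^{-1}D_i^+$ in $\bar X$, and $-\infty$ on the closure of $p^{-1}D_i^-$. If $r\ge1$, both closures meet $\partial X$, on which $h_j$ is constant. So $r=0$ and $\bar X=Y$. All fixed points now lie in $D_i^+\cup D_i^-$, and \eqref{eq:KL} gives $K_j=D_i^+$ for all $j$.
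\end{proof}

\subsection{The end of the proof}

Write $K$ and $L$ for the common values of the $K_j$ and of the $L_j$, and let $B=\bar X\setminus L$. By \eqref{eq:boundary}, $B$ is a Zariski open subset of $X$. The function $h_1$ shows that $K$ is an attractor of $\phi_1$ with basin $B$. By lemma~\ref{lem:count}, the fibers of $\delta$ have $\nu$ points over $B\setminus K$, and are empty elsewhere. So $\delta$ is a finite covering map onto $B\setminus K$, and the same was true before we divided by finite groups.

Both $g_h$ and $g$ lift to shifts of finite covering spaces of $B\setminus K$, so they are shifts of $B\setminus K$. In the list $\phi_1,g_h,g$, consecutive elements commute and are positive relative to one another. Applying lemma~\ref{lem:transfer} twice, we see that $K$ is an attractor of $g_h$ and of $g$, with basin $B$.

We check definition~\ref{def:schubert}. By lemma~\ref{lem:compact}, $K$ lies in $Y$ and is $S_+$-invariant. By lemma~\ref{lem:transfer} it is $Z_S(g_h)$-invariant. These two groups generate $Q$, because the flow is adapted. If $w\in K^T$, then the forward $g_h$-orbits of the points of $p^{-1}(w)$ near $w$ tend to $K\cap p^{-1}(w)=\{w\}$. So all eigenvalues of $g_h$ on $V_w$ are less than $1$. Thus $K$ is a Schubert attractor.

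If $K$ is not radial, then $B\setminus K$ is simply connected by proposition~\ref{prop:schubert}, so $\delta$ is injective. Theorem~\ref{thm:main} is proved.

\section{Hopf manifolds and $\OO(n)$-structures}\label{sec:hopf}

\subsection{Recognizing Hopf manifolds}

Every complex structure on $S^1\times S^3$ is a Hopf surface \cite{Kodaira}. In higher dimensions, Brieskorn and Van de Ven \cite{BV} found complex structures on $S^1\times S^{2d-1}$ which are not Hopf manifolds. By the next theorem, these bear no holomorphic locally homogeneous structure, whatever the model.

\begin{theorem}\label{thm:hopf}
Let $M$ be a compact complex manifold of dimension $d\ge2$ whose universal covering space is homotopy equivalent to $S^{2d-1}$. If $M$ has a holomorphic locally homogeneous structure, then $M$ is a Hopf manifold.
\end{theorem}

Conversely, every Hopf manifold has such a structure \cite[theorem 1]{Boureau}.

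\begin{proof}
By Poincar\'e duality $H^1_c(\tilde M)=\ZZ$, so $\tilde M$ has two ends and $\pi_1(M)$ is virtually infinite cyclic. Pass to a finite covering space with fundamental group $\ZZ$. The holonomy group is infinite, so $N=\tilde M$. Apply theorem~\ref{thm:main}.

No compact torus of real dimension $k\ge2$ acts freely on $N$. For the quotient manifold would be homotopy equivalent to a fibration with fiber $S^{2d-1}$ over the classifying space of the torus. By the Gysin sequence its cohomology would contain $\mathbb{Q}[t_1,\dots,t_k]/(e)$, where $e$ is the Euler class, and this ring is nonzero in arbitrarily high degrees. A finite covering space of a principal torus bundle is again one, so $X=X_1$. In case (1) the same argument shows that the group $C$ of the cylinder is $\CC^\times$.

So in case (1), and in case (2) with $K$ radial, $N$ is a principal $\CC^\times$-bundle over a flag variety $Z$. The Gysin sequence gives $H^*(Z,\ZZ)=\ZZ[e]/(e^d)$, with $e$ the Chern class of the bundle. One of $\pm e$ is ample, hence very ample, and has degree $1$. So $Z=\PP^{d-1}$ and $N\cong\CC^d\setminus0$.

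There remains the case $N=B\setminus K$ with $K$ not radial. If $K$ is a point, then $B\cong\CC^d$ by \eqref{eq:cells}, and we are done. Otherwise the quasiprojective manifold $B$ contains a compact curve, so $H^2(B,\RR)\ne0$. Removing a set of codimension at least $2$ does not change $H^2$, so $K$ contains a hypersurface. As $K$ is not radial, $X=Y$ and $K\supset D_i^+$ for some $i$.

Let $L=Y\setminus B$. If $L$ is a point, then $Y\setminus K\cong\CC^d$ by \eqref{eq:cells}, and again we are done. Otherwise the same argument, applied to $L\subset Y\setminus K$, gives $L\supset D_j^-$ for some $j$. The proof of proposition~\ref{prop:schubert} shows that $i\ne j$, since $K$ is not radial. Then $\ell_j$ meets $D_i^+$ at $o$ with intersection number $0$, so $\ell_j\subset K$. But $\ell_j$ meets $D_j^-\subset L$, a contradiction.
\end{proof}

\subsection{The $\OO(n)$-structures}

Take $n\ge1$ and $d\ge2$. Write the points of the total space of $\OO(n)\to\PP^{d-1}$ as $[z:w]$, with $z\in\CC^d\setminus0$, $w\in\CC$ and $[z:w]=[tz:t^nw]$. Let $G$ be the group of transformations
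\[
[z:w]\mapsto[Az:cw+f(z)],
\]
with $A$ invertible, $c\ne0$, and $f$ a homogeneous polynomial of degree $n$. For $d=2$ this is the model of \cite{MP}.

\begin{theorem}\label{thm:On}
The compact connected manifolds with an $\OO(n)$-structure of infinite cyclic holonomy are, up to isomorphism, precisely the connected finite covering spaces of the following manifolds $\Omega/g$. Split $\CC^d=V_+\oplus V_-$ with $V_+\ne0$, and let
\begin{align*}
\Omega&=\{[z_+:z_-:w]\mid z_+\ne0,\ (z_-,w)\ne0\},\\
g[z_+:z_-:w]&=[A_+z_+:A_-z_-:cw+f(z_+,z_-)],
\end{align*}
where the eigenvalues of $A_+$ have modulus greater than $1$, those of $A_-$ have modulus less than $1$, $|c|<1$, and $f(z_+,0)=0$. If $V_-\ne0$ then $\Omega$ is simply connected. If $V_-=0$ then $\Omega=(\CC^d\setminus0)/\mu_n$.
\end{theorem}
\begin{proof}
The model is algebraic, simply connected and has one end, so case (2) of theorem~\ref{thm:main} holds. After conjugation, $S$ is the subgroup $f=0$, whose only compact orbit $Y$ is the zero section. Then $g_h[z:w]=[A_hz:|c|w]$. The nonempty closed $Q$-invariant subsets of $Y$ are the sets $K=\PP(V_+)$, where $V_+$ is the sum of the generalized eigenspaces of $A$ whose eigenvalues exceed some bound in modulus. Let $V_-$ be the sum of the others.

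Condition (2) of definition~\ref{def:schubert} says that $|c|<|\alpha|^n$ for each eigenvalue $\alpha$ of $A$ on $V_+$. Replacing $(A,c,f)$ by $(tA,t^nc,t^nf)$, which does not change $g$, we arrange the stated inequalities. As $g$ preserves $K$, $f(z_+,0)=0$. The basin is $\{z_+\ne0\}$.

Conversely, let $g$ have the stated form. It preserves $K=\PP(V_+)$. In suitable norms it contracts $|z_-|/|z_+|$, and it contracts $|w|/|z_+|^n$ up to an error $O(|z_-|/|z_+|)$. So $K$ is an attractor with basin $\{z_+\ne0\}$, which is simply connected. If $V_-\ne0$, then $K$ has codimension at least $2$. If $V_-=0$, then $z\mapsto[z:1]$ identifies $(\CC^d\setminus0)/\mu_n$ with $\Omega$.
\end{proof}

When $1<\dim V_+<d$, the manifold $\Omega/g$ has fundamental group $\ZZ$ but is not a Hopf manifold, since $H^2(\Omega,\RR)\ne0$. This cannot happen when $d=2$.

\begin{corollary}\label{cor:surfaces}
Up to isomorphism, the $\OO(n)$-structures on primary Hopf surfaces $(\CC^2\setminus0)/F$ are precisely the following, written in the affine coordinates $(t_1,t_2)\mapsto[t_1:1:t_2]$:
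\[
\begin{array}{lll}
\text{structure} & F(z_1,z_2) & \text{developing map}\\ \midrule
\text{radial} & \text{any linear contraction} & (z_1/z_2,\,1/z_2^n)\\
\text{eigenstructure} & (az_1,\,bz_2) & (z_1,z_2)\\
\text{eigenstructure} & (az_1,\,a^mz_2+z_1^m),\ 1\le m\le n & (z_1,z_2)
\end{array}
\]
where $0<|a|,|b|<1$.
\end{corollary}
\begin{proof}
If $V_-=0$, the universal covering map of $\Omega$ is $z\mapsto[z:1]$, and the lifts of $g^{-1}$ are linear contractions. This is the radial structure. If $\dim V_-=1$, then $\Omega=\CC^2\setminus0$ in affine coordinates, and
\[
g(t_1,t_2)=(at_1,\,bt_2+q(t_1)),\qquad q(0)=0,\quad\deg q\le n.
\]
Conjugating by a map $t_2\mapsto t_2+\kappa t_1^m$ removes the term of degree $m$ from $q$, unless $b=a^m$. This happens for at most one $m$, and a remaining nonzero coefficient can be scaled to $1$.
\end{proof}

\begin{remark}\label{rem:branched}
Theorem 7.1 of \cite{MP} lists in addition the \emph{hyperresonant structures} of its section 6.4. Their developing maps are not local biholomorphisms. Let $\Pi=\prod_j(z_1^{m_1}-a_jz_2^{m_2})$, a nonempty product with all $a_j\ne0$. In one or the other affine chart of $\OO(n)$, those maps are
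\[
\left(\frac{\Pi}{z_2},\frac{z_1}{z_2^n}\right),\qquad
\left(\frac{z_1}{z_2},\frac{\Pi}{z_2^n}\right),\qquad
\left(\frac{\Pi}{z_1},\frac{z_2}{z_1^n}\right),
\]
with $m_2=nm_1$, $m_1=m_2$ and $m_1=nm_2$ respectively. On the curve $z_1^{m_1}=a_1z_2^{m_2}$, one coordinate vanishes and a power of the other is $a_1^{\pm1}$. So each component of this curve in $\CC^2\setminus0$ is contracted to a point. These maps define branched structures only.
\end{remark}

\section{Conclusions}

The radial structures and eigenstructures on Hopf surfaces are the simplest cases of one construction, which removes an attractor from its basin. Together with the quotients of cylinders, and up to torus bundles and finite coverings, this construction accounts for every holomorphic locally homogeneous structure on every compact complex manifold with virtually infinite cyclic fundamental group.

Theorem~\ref{thm:main} does not extend as it stands to fundamental group $\ZZ^2$. For general $c$, the affine structure on an elliptic curve with developing map $e^{cz}$ has injective, nondiscrete holonomy, and its developing map has infinitely many sheets. We do not know whether, for abelian holonomy of higher rank and a simply connected model, the developing map is always a covering of its image. Nor do we know whether theorem~\ref{thm:hopf} holds for holomorphic Cartan geometries with nonzero curvature.

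\end{document}
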